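# The Reactive Steady State of Catalysis with Weak Surface Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-dimensional monomer-monomer model of catalysis, in the reaction-controlled limit, to leading order in a quenched randomness of the adsorption probabilities. The hierarchy of correlation functions is shown to close, with no decoupling assumption, on a reaction-diffusion equation with explicit coefficients. We then prove that arbitrarily weak disorder sustains a reactive steady state, with a saturation time exponential in the area. The coverage, the reaction rate and the polarisation of the sites are found exactly in this limit. Both species keep a finite coverage over a range of fluxes twice as wide as mean-field theory predicts.

## I. INTRODUCTION

Lattice models of surface reactions go back to Ziff, Gulari and Barshad [1]. The simplest is the monomer-monomer process

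$$A_{gas}+S\to A_{surface},\qquad B_{gas}+S\to B_{surface},\qquad A_{surface}+B_{surface}\to AB_{gas}+2S,$$

in which $S$ is a vacancy. Krapivsky [2] solved it on a homogeneous surface whose vacancies are refilled at once. In two dimensions the domains coarsen and the reaction dies out.

Frachebourg, Krapivsky and Redner [3] found, by mean-field theory and simulation, that a random mixture of sites favouring A and sites favouring B can stay reactive. Head and Rodgers [4] derived rate equations for general adsorption probabilities, and estimated the steady state by assuming an average neighbourhood for every site and factorising the three-spin functions. Voter models with random preferences have also been studied by mean-field theory and simulation [5,6], and a cubic restoring force was obtained on the complete graph in [6]. Exact results exist for local inhomogeneities that leave the equations linear [7].

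Rigorous coexistence theorems are known for translation-invariant perturbations of the voter model, in three or more dimensions [8] and in two [9,10]. For quenched random selection, Klimek and Rosati [11] obtained scaling limits of a continuum population model in which the random potential persists. To our knowledge, the reactive state of [3,4] has not been proved to exist, and no controlled calculation of its properties is available in two dimensions.

Here we supply both for weak disorder of any bounded distribution. Section II defines the model and states the result. Section III collects estimates for the homogeneous surface, and section IV uses them to close the rate equations. The steady state is treated in section V and compared with earlier approximations in section VI. Section VII discusses what remains open.

## II. RATE EQUATIONS

Each site $x$ of the square lattice carries a spin, $S_x=+1$ for A and $S_x=-1$ for B. Every nearest-neighbour AB pair reacts at rate 1. Its two sites are refilled independently, $x$ receiving an A with probability $P_x$. We take

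$$h_x\equiv 2P_x-1=\epsilon\xi_x+\theta\epsilon^2, \tag{1}$$

where the $\xi_x$ are independent and identically distributed, bounded, with mean 0 and variance 1. The fixed number $\theta$ measures the imbalance of the fluxes.

The average over the dynamics at time $t$, written $\langle\cdot\rangle_t$, depends on $\xi$ and on the initial state. The disorder average is $\mathbb E$. We write $e$ for a unit lattice vector, $|x|$ for the maximum norm, and $D_{xy}=(1-S_xS_y)/2$.

Let $\mathcal L$ be the generator, so that $d\langle f\rangle_t/dt=\langle\mathcal Lf\rangle_t$, and let $\mathcal L_0$ be its value at $h=0$. A refilled pair has distribution $(1+h_xS_x)(1+h_yS_y)/4$. Hence

$$\mathcal L-\mathcal L_0=\sum_xh_x\partial_x+\sum_{\text{bonds }xy}h_xh_y\partial_{xy}, \tag{2}$$

where, on products $S_I=\prod_{x\in I}S_x$,

$$\partial_xS_I=1_{x\in I}\sum_{y\sim x,\ y\notin I}D_{xy}S_{I\setminus x},\qquad \partial_{xy}S_I=1_{x,y\in I}D_{xy}S_{I\setminus\{x,y\}}. \tag{3}$$

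The first rate equation is that of [4], up to the unit of time. With $\Delta$ the lattice Laplacian,

$$\mathcal LS_x=\tfrac12\Delta S_x+h_x\sum_eD_{x,x+e}. \tag{4}$$

For a list of sites $X=(X^1,\dots,X^n)$, put

$$f_X=D_{X^1X^2}S_{X^3}\cdots S_{X^n}.$$

We call $f_X$ a *bond function* of order $n$ if $X^1$ and $X^2$ are neighbours. A rigid translate of $X$ is written $X+z$. By (2) and (3), for any list $Y$ of length $n$, $(\mathcal L-\mathcal L_0)f_{Y+z}$ is a sum of $O(n)$ terms of two kinds:

- *first-order terms* $\pm\frac12\epsilon\,\xi_{b+z}f_{Y'+z}$, with $b$, $Y'$ and the sign independent of $z$;
- *second-order terms* $O(\epsilon^2)f_{Y'+z}$.

Every $f_{Y'}$ here is a bond function of order at most $n+1$.

Now define

$$\lambda=\ln\epsilon^{-2},\qquad T=\frac{\lambda}{4\pi\epsilon^2},\qquad F(v)=(1-v^2)(\theta-2v),\qquad m=\max\{-1,\min\{1,\theta/2\}\}.$$

Let $\phi$ be the uniform distribution on $|y|\le R=\epsilon^{-1}\lambda^{1/10}$, and let $u=\phi*S$ be the coarse-grained spin.

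**Theorem.**

*(a) Run the dynamics in the whole plane, or in a rectangle with the outside spins held fixed. Let $d(x)$ be the distance from $x$ to the outside. Let $v$ solve*

$$\frac{dv_x}{dt}=\tfrac12\Delta v_x+\frac{F(v_x)}{T} \tag{5}$$

*on $\mathbb Z^2$, with $v=u$ at $t=0$. For fixed $K$, as $\epsilon\to0$,*

$$\mathbb E\sup\big\langle(u_x-v_x(t))^2\big\rangle_t\le C_K\,\mathrm e^{-d(x)/\sqrt T}+o(1), \tag{6}$$

*uniformly in the rectangle, in $x$ and in $t\le KT$. The supremum is over all initial states.*

*(b) Start the infinite lattice from independent fair spins, and include these in the average. Then*

$$\mathbb E\langle S_0\rangle_t\to m,\qquad \lambda\,\mathbb E\langle D_{0e}\rangle_t\to\pi(1-m^2),\qquad \epsilon^{-1}\mathbb E\big[\xi_0\langle S_0\rangle_t\big]\to2(1-m^2), \tag{7}$$

*in the sense that $\lim_{\epsilon\to0}\limsup_{t\to\infty}$ of each absolute difference is zero.*

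*(c) Let $|\theta|<2$, and fix any sufficiently small $\epsilon>0$. For almost every $\xi$, the infinite lattice has a stationary state with a non-zero reaction rate. On the periodic $L\times L$ lattice, started from independent fair spins, the saturation time lies between $\mathrm e^{c_1L^2}$ and $\mathrm e^{c_2L^2}$ with probability tending to 1 as $L\to\infty$. The positive constants $c_1,c_2$ do not depend on $L$.*

The proof uses the auxiliary scales

$$\tau_0=\epsilon^{-2}\lambda^{-4},\qquad \tau_1=\epsilon^{-2}\lambda^{1/10},\qquad \tau_2=\epsilon^{-2}\lambda^{3/10},\qquad \ell=\epsilon^{-1}\lambda^{1/4},$$

which satisfy $\tau_0\ll\epsilon^{-2}\ll\tau_1\ll R^2\ll\tau_2\ll\ell^2\ll T$.

Throughout, $\epsilon$ is small. Constants $c,C$ may depend on $\theta$ and on the law of $\xi_0$, and $A_n$ denotes any constant bounded by $\mathrm e^{Cn^2}$. We write $a\preceq b$ for $a\le C(\ln\lambda)^Cb$. The heat kernel of $\frac12\Delta$ is $G_t$, and $G_t(0)\sim1/(2\pi t)$.

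## III. THE HOMOGENEOUS SURFACE

When $h=0$ the dynamics has an equivalent description. Each bond rings at rate 1, and each of its ends then copies the old spin of an independently and uniformly chosen end. Tracing the copies backwards gives coalescing walkers $X_r=(X_r^1,\dots,X_r^n)$, whose law and mean we denote by $\mathrm P$ and $\mathrm E$. Each walker has generator $\frac12\Delta$, and distinct walkers move independently while no two are neighbours. Therefore

$$\mathrm e^{r\mathcal L_0}f_X=\sum_{X'}Q_r(X,X')f_{X'}\equiv Q_rf_X,$$

where $Q_r$ is the law of $X_r$ restricted to the event $X_r^1\ne X_r^2$, on which we say that the pair *survives*.

The difference of two walkers jumps at rate 1 in each direction, except at a neighbour of the origin. There it is absorbed at rate $\frac12$ instead of 1, and it changes sign at rate $\frac14$. We shall often use

$$\mathrm P\Big(\max_{r'\le r}|X^i_{r'}-X^i_0|\ge a\Big)\le C\mathrm e^{-a/\sqrt{1+r}},\qquad \mathrm P\big(0<|X_r^i-X_r^j|\le a\big)\le\frac{Ca^2}{r}. \tag{8}$$

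The first bound comes from the exponential martingale. The second follows from Nash's inequality [12], because the absorbed difference walk is symmetric and its Dirichlet form is at least half that of the free walk.

*Two walkers.* Let $\sigma(r)$ be the survival probability of an initially adjacent pair. Let $\varphi(s)$ be the Laplace transform of its lifetime, and $\varphi_1(s)$ that of the duration of an excursion away from adjacency. If the absorption rate is $b$, a renewal argument gives

$$1/\varphi-1=[s+3(1-\varphi_1)]/b .$$

Independent walkers have $b=1$ and survival probability asymptotic to $\pi/\ln r$ [13]. Ours have $b=\frac12$, so Karamata's Tauberian theorem gives

$$\sigma(r)\sim2\pi/\ln r. \tag{9}$$

Consequently, when $\ln\tau$ is of order $\lambda$,

$$\int_0^\tau\sigma\,dr\le\frac{C\tau}{\lambda},\qquad\int_0^\tau\frac{\sigma\,dr}{\sqrt{1+r}}\le\frac{C\sqrt\tau}{\lambda},\qquad\int_0^\tau\frac{\sigma\,dr}{1+r}\le C\ln\lambda. \tag{10}$$

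*Three walkers.* We use the following result of Cox and Griffeath [14]. If three independent planar simple random walks start at mutual distances $t^{\alpha/2+o(1)}$, with $0<\alpha<1$, then the probability that no two meet by time $t$ tends to $\alpha^3$.

The same limit holds for our walkers. The two systems agree until a pair becomes adjacent, and in either system that pair then meets within a further time $t$ with probability $1-o(1)$. Doubling $t$ does not alter the limit.

Let $\sigma_3(e,z)$ be the probability that walkers started at $0,e,z$ are all distinct at time $\tau_0$. Suppose that $\lambda^{-1}\ln|z|^2\to\alpha\in(0,1)$. The adjacent pair survives to time $|z|^2/\lambda^2$ with probability asymptotic to $2\pi/(\alpha\lambda)$. By (8), apart from an event of probability $O(\lambda^{-2})$, all three distances are then $|z|^{1+o(1)}$. Hence

$$\lambda\,\sigma_3(e,z)\to\frac{2\pi}{\alpha}\,\alpha^3=2\pi\alpha^2. \tag{11}$$

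We also need a bound valid for all $z$. Put $t_0=(C+|z|)^2$ with $C$ large, and $t_{j+1}=t_j^2$. Let $a_j$ be the probability that the three walkers are distinct at time $t_j$. At that time all non-zero distances lie within a factor $\ln^2t_j$ of $\sqrt{t_j}$, except with probability $C/\ln^4t_j$. The Cox-Griffeath limit for $\alpha=\frac12$ is $\frac18$, so

$$a_{j+1}\le\tfrac14a_j+C/\ln^4t_j .$$

Since $a_0\le C/\ln t_0$, this gives $a_j\le C4^{-j}/\ln t_0=C\ln t_0/\ln^2t_j$. Taking the last $t_j\le\tau_0$, or using (9) if there is none, we obtain

$$\sigma_3(e,z)\le C\lambda^{-2}\ln(2+|z|). \tag{12}$$

*Smoothness under rigid translation.* We adapt the device of extracting a Bernoulli part from a random walk [15]. Let $\kappa$ be the law of a vector whose two coordinates are independently $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

In unit time, $n$ walkers perform any prescribed one of these nine rigid translations with probability at least $\beta=\mathrm e^{-Cn^2}$. Indeed, it suffices to move the occupied sites one at a time, front ones first, with no other ring touching a walker. The unit-time kernel is therefore $\beta\kappa+(1-\beta)Q'$, where $Q'$ is a translation-invariant Markov kernel and so commutes with $\kappa$. It follows that

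$$X_r=Y+Z\quad\text{in law}, \tag{13}$$

where $N$ is binomial with parameters $\lfloor r\rfloor$ and $\beta$, and the rigid shift $Z$ has law $\kappa^{*N}$ given $Y$ and $N$. Survival depends on $Y$ alone.

Put $\gamma_a(z)=a^{-2}\mathrm e^{-|z|/a}$. Call $k$ a *profile of width $a$* if $|k(z)|\le\gamma_a(z)$ and $|k(z+e)-k(z)|\le\gamma_a(z)/a$. The binomial kernel $\kappa^{*N}$ is $C[(1+r)/(1+N)]^{3/2}$ times a profile of width $\sqrt{1+r}$. Also $\mathrm P(N<\beta r/4)\le C\mathrm e^{-c\beta r}$. For a bond function of order $n$, the measure $Q_r(X,\cdot)$ therefore decomposes as

$$Q_rf_X=\sum_ic_i\sum_zk_i(z)f_{Y_i+z},\qquad\sum_i|c_i|\le A_n\sigma(r), \tag{14}$$

with profiles $k_i$ of width $\sqrt{1+r}$.

There are two further consequences of (13). The binomial kernel obeys

$$|\kappa^{*N}(z+e)-\kappa^{*N}(z)|=\frac{|2z\cdot e+1|}{2N+1}\,\big[\kappa^{*N}(z+e)+\kappa^{*N}(z)\big].$$

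The Cauchy-Schwarz inequality then gives, for any set $\Omega$ of lists,

$$\sum_{X'\in\Omega}|Q_r(X,X'+e)-Q_r(X,X')|\le\frac{A_n}{\sqrt r}\,\mathrm P\big(X_r\in\Omega\cup(\Omega+e)\big)^{1/2}. \tag{15}$$

Next let $n\le3$. Suppose an event $\mathcal E$ either depends only on the path before time $r/2$, or is translation invariant and depends only on the path after $r/2$. Then

$$\mathrm P(\mathcal E,\ X_r^i=y)\le C\,\mathrm P(\mathcal E)/r+C\mathrm e^{-cr}. \tag{16}$$

In the first case this is the Markov property. In the second, apply (13) at time $r/2$ and note that $\mathcal E$ does not involve $Z$.

*The return integral.* The effect of the disorder will be governed by

$$J=\int_0^{\tau_1}dr\sum_{i=1,2}\ \sum_{e'}\mathrm E\Big[1_{\{X_r^i=0\}}\,\sigma_3(e',X_r^{3-i})\Big],\qquad X_0=(0,e).$$

Let $r'=r/\ln^4r$. By (8), (9) and the local limit theorem for $G$, the probability that the pair survives to $r'$ and that $X_r^i=0$ is asymptotic to $\sigma(r)/(2\pi r)$.

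Now consider merging during $[r',r/2]$, merging during $[r/2,r]$, and ending at a non-zero separation outside $[\sqrt r/\ln r,\sqrt r\ln r]$. Each of these events has probability $o(\sigma(r))$. By (16), they can be excluded at a cost $o(\sigma(r)/r)$.

Set $r=\mathrm e^{\alpha\lambda}$ with $0<\alpha<1$. By (9) and (11), the integrand of $J$ multiplied by $\lambda^2r$ tends to

$$8\cdot\frac{2\pi}{\alpha}\cdot\frac1{2\pi}\cdot2\pi\alpha^2=16\pi\alpha .$$

By (8), (12) and (14), the integrand is at most $C/[\lambda^2(1+r)]$ for all $r$. Dominated convergence gives

$$\lambda J\to\int_0^116\pi\alpha\,d\alpha=8\pi. \tag{17}$$

*Local equilibrium.* Let $U=G_{\tau_2}*S$. Let $\Phi_X(v)$ be the mean of $f_X$ when the groups of walkers that have merged by time $\tau_0$ are given independent spins of mean $v$. In particular

$$\Phi_{(0,e)}(v)=\tfrac12\sigma(\tau_0)(1-v^2),\qquad\Phi_{(0,e,z)}(v)=\tfrac12\sigma_3(e,z)\,v(1-v^2). \tag{18}$$

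In the second formula, a merger of the third walker with a member of the pair contributes nothing, because $D_{xy}S_x=(S_x-S_y)/2$.

Take a bond function of order at most 4 whose sites lie within $CR$ of $x$, and let $0\le r\le\tau_1$. Except with probability $O(\lambda^{-2})$, at time $\tau_0$ the walkers are still within $CR$ of $x$, and distinct ones are at least $\sqrt{\tau_0}/\lambda$ apart.

Two such walkers become adjacent within time $\tau_2$ with probability $O(\ln\lambda/\lambda)$. To see this, stop the logarithmic potential kernel of their difference at adjacency or at radius $\lambda\sqrt{\tau_2}$, and use (8). Up to this error they move independently. At time $\tau_2-r$ the law of each is within $C\lambda^{-1/20}$ of $G_{\tau_2}(\cdot-x)$ in total variation.

These last two errors matter only if the pair survives to $\tau_0$, which has probability $O(1/\lambda)$. Thus, for every spin configuration,

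$$Q_{\tau_2-r}f_X=\Phi_X(U_x)+O(\lambda^{-21/20}). \tag{19}$$

## IV. WEAK DISORDER

We now prove part (a). The difficulty is that the correlation functions depend on the same variables $\xi$ that multiply them in the rate equations. We overcome it by showing that all bond correlations vary slowly under rigid translation.

The *depth* of a function is the distance from its sites to the outside of the rectangle. For a quantity $H$ depending on $\xi$ and the initial state, put

$$\|H\|_\nu=(\mathbb E\sup|H|^\nu)^{1/\nu},$$

with the supremum over initial states.

*A local integral equation.* We first truncate $Q_r$ so that the rate equations are never used near the boundary. Let $\chi_1(X')$ equal 1 when $\max_i|X'^i-X^i|\le\ell$, vanish when this displacement exceeds $2\ell$, and be linear in between. Define $\chi_2$ in the same way with $3\ell$ and $4\ell$. For $j\tau_0\le r<(j+1)\tau_0$ and $r\le\tau_2$, set

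$$\tilde Q_r=\chi_2\big[(\chi_1Q_{j\tau_0})\,Q_{r-j\tau_0}\big].$$

This kernel is translation invariant, has range $4\ell$, and satisfies $0\le\tilde Q_r\le Q_r$.

It also has a decomposition (14), with every term supported within that range. For $j\ge1$ we decompose $Q_{j\tau_0}$, whose width is comparable to $\sqrt{1+r}$, and for $j=0$ we decompose $Q_r$. A further translation-invariant kernel only redistributes the $Y_i$. Multiplication by $\chi_1$ or $\chi_2$ preserves profiles up to a constant, since their width is less than $\ell$.

Take a bond function of order $n$ and depth at least $5\ell$, and let $\tau\le\min(t,\tau_2)$. Differentiating $\langle\tilde Q_rf_X\rangle_{t-r}$ in $r$ and integrating gives

$$\langle f_X\rangle_t=\langle Q_\tau f_X\rangle_{t-\tau}+\int_0^\tau\big\langle(\mathcal L-\mathcal L_0)\tilde Q_rf_X\big\rangle_{t-r}\,dr+\mathcal R(X), \tag{20}$$

where

$$|\mathcal R(X)|\le A_n\lambda^{-5},\qquad|\mathcal R(X+e)-\mathcal R(X)|\le A_n\epsilon\lambda^{-5}. \tag{21}$$

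To check (21), note that $\chi_2$ matters only if a walker moves a distance $\ell-1$ within time $\tau_0$. By (8) this has probability at most $Cn\mathrm e^{-\lambda^2}$, which is smaller than every power of $\epsilon$.

The rest of $\mathcal R$ comes from the jumps of $\tilde Q_r$ at multiples of $\tau_0$, and from replacing $\tilde Q_\tau$ by $Q_\tau$. It has at most $\lambda^5$ terms, each a measure $(1-\chi_1)Q_{j\tau_0}$ with $j\ge1$, applied to a function bounded by 1 and independent of $X$. By (8) each measure has mass at most $Cn\exp(-c\lambda^{1/10})$. By (15) it differs from its unit translate by at most $A_n\tau_0^{-1/2}\exp(-c\lambda^{1/10})$ in total variation. This proves (21).

Apply (20) to a single bond with $\tau=\epsilon^{-1/4}$, bounding the integrand by $C\epsilon$. For every bond function of depth at least $5\ell$ we obtain

$$|\langle f_X\rangle_t|\le\langle D_{X^1X^2}\rangle_t\le C/\lambda\qquad(t\ge\epsilon^{-1/4}). \tag{22}$$

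*Averaging against the disorder.* Let $a\ge1$. Suppose that random variables $\zeta_z$ satisfy

$$\Big\|\sum_zc_z\zeta_z\Big\|_{2\nu}\le C_0\Big(\sum_zc_z^2\gamma_a(z)^2\Big)^{1/2} \tag{23}$$

for all deterministic $c_z$. Let $H(z)$ depend on the disorder in any way. Assume that $\|H(z)\|_{2\nu}\le H_0$ and $\|H(z+e)-H(z)\|_{2\nu}\le H_1$ within distance $a+1$ of the support of $\zeta$. Then

$$\Big\|\sum_z\zeta_zH(z)\Big\|_\nu\le CC_0\Big(\frac{H_0}{a}+H_1\sqrt{\ln(1+a)}\Big). \tag{24}$$

The proof uses a flow from a point to a box, as in [16]. Join the origin to a uniformly chosen point of $|y|\le a$ by a lattice path following the straight segment. A bond at distance $d$ is used with probability at most $C/(1+d)$.

Averaging over the paths expresses $H(z)$ as a mean of values of $H$ plus a combination of its differences, all within distance $a$ of $z$. The squared coefficients sum to at most $C/a^2$ for the values and $C\ln(1+a)$ for the differences.

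Insert this into $\sum_z\zeta_zH(z)$. By (23), the total coefficient of $H(y)$ has norm at most $CC_0\gamma_a(y)/a$. That of a difference at $y$ has norm at most $CC_0\gamma_a(y)\sqrt{\ln(1+a)}$. Hölder's inequality and summation over $y$ give (24).

If $|k|\le\gamma_a$, Hoeffding's inequality shows that $\zeta_z=k(z)\xi_{b+z}$ satisfies (23) with $C_0=C\sqrt\nu$.

*Slow variation of the correlations.* Fix $t_*\in[\epsilon^{-1/4},\epsilon^{-2}]$ and let $j_*=\lceil\log_2\lambda\rceil$. For $0\le j\le j_*$ define

$$\Lambda_j=\sup\big\|\langle f_{X+e}-f_X\rangle_t\big\|_{2^{j+1}} .$$

The supremum is over bond functions of order at most $5+j$ and depth at least $10\ell(j_*+1-j)$, and over times $t\ge(j_*+1-j)t_*$.

Let $j<j_*$ and $\sqrt{t_*}\le\tau\le t_*$, and subtract (20) for $X$ from (20) for $X+e$. The difference falls on the profiles in (14), and gains a factor $1/a$ with $a=\sqrt{1+r}$. The initial term therefore contributes at most $A_{5+j}/(\lambda\sqrt\tau)$. By (22) and (24), the first-order terms contribute at most

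$$2^jA_{5+j}\,\epsilon\int_0^\tau\frac{\sigma(r)}{a}\Big(\frac1{\lambda a}+\sqrt\lambda\,\Lambda_{j+1}\Big)dr .$$

The second-order terms and the remainder contribute at most $A_{5+j}\epsilon/\lambda^2$. Using (10),

$$\Lambda_j\le2^jA_{5+j}\Big(\frac1{\lambda\sqrt\tau}+\frac{\epsilon\ln\lambda}{\lambda}+\epsilon\sqrt\tau\,\Lambda_{j+1}\Big). \tag{25}$$

Put $\mu_j=\max\{1,\Lambda_j\lambda\sqrt{t_*}/\ln\lambda\}$. By (22), $\mu_j\le\sqrt{t_*}$, so we may choose $\tau=t_*/\mu_{j+1}$. Since $\epsilon\sqrt{t_*}\le1$, inequality (25) becomes

$$\mu_j\le\mathrm e^{C(5+j)^2}\sqrt{\mu_{j+1}} .$$

The square root overcomes the growth of the constants:

$$\ln\mu_0\le C\sum_j2^{-j}(5+j)^2+2^{-j_*}\ln\sqrt{t_*}\le C .$$

Finally take $t_*=\min\{\epsilon^{-2},t/(j_*+1)\}$. For bond functions of order at most 5 and depth at least $\sqrt T/4$, we have shown that

$$\big\|\langle f_{X+e}-f_X\rangle_t\big\|_2\preceq\lambda^{-1}(\epsilon+t^{-1/2})\qquad(t\ge\epsilon^{-1/2}). \tag{26}$$

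Local equilibrium now extends to the disordered surface. Let $d(x)\ge\sqrt T$ and $t\ge2\tau_2$, and take $X$ and $r$ as in (19). Apply (20) between times $t-\tau_2$ and $t-r$. By (10), (22), (24) and (26), the integral has norm

$$\preceq\epsilon\sqrt{\tau_2}\,\lambda^{-2}+\epsilon^2\tau_2\lambda^{-3/2}\le2\lambda^{-6/5}.$$

Hence

$$\big\|\langle f_X\rangle_{t-r}-\langle\Phi_X(U_x)\rangle_{t-\tau_2}\big\|_1\le C\lambda^{-21/20}. \tag{27}$$

*The reaction term.* By (4),

$$\mathcal Lu_x=\tfrac12\Delta u_x+g_x,\qquad g_x=\sum_{y,e}\phi(y-x)\,h_yD_{y,y+e}.$$

We need $\langle u_x^jg_x\rangle_t$ for $j=0,1$. Take $x=0$. This quantity is a combination, with bounded total weight, of sums

$$\Sigma=\sum_y\psi(y)h_y\langle f_{X+y}\rangle_t,\qquad0\le\psi\le\phi .$$

For $j=0$ we have $X=(0,e)$ and $\psi=\phi$. For $j=1$ we have $X=(0,e,w)$ and $\psi(y)=\phi(y)1_{|y+w|\le R}$, and each $w$ with $|w|\le2R$ has weight $\phi(0)$.

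A direct use of (22), (24) and (26) gives a preliminary bound for $d(x)\ge\sqrt T/2$,

$$\|\langle u_x^jg_x\rangle_t\|_1\preceq\epsilon\lambda^{-1/2}(\epsilon+t^{-1/2})\qquad(t\ge\epsilon^{-1/2}). \tag{28}$$

At earlier times the left side is $O(\epsilon)$. Its integral over any interval of length $2\tau_2$ is therefore $o(1)$.

For the leading behaviour, let $d(0)\ge\sqrt T$ and $t\ge2\tau_2$. All errors below are measured in $\|\cdot\|_1$. Write $\Sigma=\Sigma_\xi+\Sigma_\theta$ according to the two terms of (1), and insert (20) with $\tau=\tau_1$ into $\Sigma_\xi$.

For a profile $k$ of width $a\le R/2$, put $W_z=\sum_y\psi(y)k(z-y)\xi_y$. Since $\psi(y)\le C\gamma_R(z)\mathrm e^{|z-y|/R}$,

$$\|W_z\|_2=\Big(\sum_y\psi(y)^2k(z-y)^2\Big)^{1/2}\le\frac Ca\,\gamma_R(z). \tag{29}$$

We treat the parts of (20) in turn.

1. By (14) and (29), the initial term contributes at most $C\epsilon/(\lambda\sqrt{\tau_1})=o(1/T)$.

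2. By (10), (22) and (29), the second-order terms contribute at most $C\epsilon^3\sqrt{\tau_1}/\lambda^2=o(1/T)$.

3. By (21) and (24), the remainder contributes at most $C\epsilon^2\lambda^{-4}=o(1/T)$.

4. The first-order terms are combinations of sums $\epsilon^2\sum_zW_z\xi_{b+z}\langle f_{Y'+z}\rangle_{t-r}$. Put $\zeta_z=W_z\xi_{b+z}-\mathbb E[W_z\xi_{b+z}]$. The variance of a quadratic form in the $\xi$ is at most $C$ times the sum of its squared coefficients. By (29), these $\zeta_z$ satisfy (23) with width $R$ and $C_0=C/a$. By (22), (24) and (26), replacing $W_z\xi_{b+z}$ by its mean thus costs

$$\preceq\epsilon^2\int_0^{\tau_1}\frac{\sigma(r)}{\sqrt{1+r}}\,\frac{\epsilon}{\sqrt\lambda}\,dr\le C\epsilon^2\lambda^{-29/20},$$

which is again $o(1/T)$.

Since $\mathbb E[\xi_y\xi_z]=\delta_{yz}$, what remains is

$$\Sigma_\xi=\epsilon^2\sum_y\psi(y)\int_0^{\tau_1}\big\langle\partial_y\tilde Q_rf_{X+y}\big\rangle_{t-r}\,dr+o(1/T). \tag{30}$$

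Only lists with a walker at $y$ contribute, and by (14) they have mass at most $C\sigma(r)/(1+r)$. With (10) and (22), this shows that $\|\Sigma\|_1\preceq1/T$ for every $w$. The offsets with $|w|<w_0=\epsilon^{-1}\lambda^{3/40}$ have total weight $O(\lambda^{-1/20})$, so we may disregard them.

We may also discard paths on which a walker moves more than $w_0/10$ during either half of $[0,r]$. These have probability at most $C\exp(-c\lambda^{1/40})$. Using this directly for $r\le\lambda$, and through (16) for $r>\lambda$, their contribution to the integral is $O(\lambda^{-5})$.

On the remaining paths both cutoffs equal 1. The third walker, if present, ends at least $w_0/2$ from $y$ and from the pair. When one member of the pair is at $y$ and the other is at $z\ne y$, equation (3) gives

$$\partial_yD_{yz}=-\tfrac12\sum_{e':\ y+e'\ne z}D_{y,y+e'}S_z .$$

Now apply (27) and (18). The error in (27) is multiplied by at most $C\ln\lambda$. By (8), the distant walker merges with another by time $\tau_0$ with negligible probability, so it simply supplies a factor $U_0$. The integral that results is $J$, and

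$$\Sigma_\xi=-\tfrac14\epsilon^2J\sum_y\psi(y)\,\big\langle U_0^{j+1}(1-U_0^2)\big\rangle_{t-\tau_2}+o(1/T).$$

For the other part, (27) gives directly

$$\Sigma_\theta=\tfrac12\theta\epsilon^2\sigma(\tau_0)\sum_y\psi(y)\,\big\langle U_0^{j}(1-U_0^2)\big\rangle_{t-\tau_2}+o(1/T).$$

Insert (9) and (17), and sum over $w$ and the four directions $e$. This yields the closure relation

$$\langle u_x^jg_x\rangle_t=\frac1T\big\langle U_x^jF(U_x)\big\rangle_{t-\tau_2}+o(1/T),\qquad j=0,1, \tag{31}$$

uniformly for $d(x)\ge\sqrt T$ and $t\ge2\tau_2$.

*The reaction-diffusion equation.* Let $V_x(t)=\langle(u_x-v_x(t))^2\rangle_t$, and note that $|v|\le1$. Any function $f$ on the lattice satisfies $f\Delta f\le\frac12\Delta f^2$. Therefore

$$\frac{dV_x}{dt}\le\tfrac12\Delta V_x+2\Big\langle(u_x-v_x)\Big(g_x-\frac{F(v_x)}T\Big)\Big\rangle_t+\frac{C}{R^4}\sum_{|y-x|\le R}\sum_e\langle D_{y,y+e}\rangle_t . \tag{32}$$

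The last term accounts for the squared jumps of $u_x$. By (22), its integral up to time $KT$ is $O(T/(\lambda R^2))=o(1)$. By (28), the middle term integrates to $o(1)$ over $t\le2\tau_2$.

For later times we use three relations:

$$U=G_{\tau_2}*u+o(1),\qquad v(t)=G_{\tau_2}*v(t-\tau_2)+o(1),\qquad\langle u_x\rangle_t=\langle U_x\rangle_{t-\tau_2}+o(1).$$

The first holds because $R^2\ll\tau_2$, and the second because $\tau_2\ll T$. For the third, solve the equation for $\langle u\rangle$ with a walker stopped at depth $\sqrt T/2$, and use (8) and (28).

By (31) and the third relation, the middle term of (32) equals

$$\frac2T\Big\langle\big(U_x-v_x(t)\big)\big(F(U_x)-F(v_x(t))\big)\Big\rangle_{t-\tau_2}+o(1/T).$$

Since $F$ is Lipschitz, the first two relations and Jensen's inequality bound this by $(C/T)\,[G_{\tau_2}*V(t-\tau_2)]_x+o(1/T)$.

Let $\omega(x)=\sum_{i=1}^4\mathrm e^{-d_i(x)/\sqrt T}$, where $d_i$ is the signed distance to the $i$th side of the rectangle. In the whole plane put $\omega=0$. Then $\Delta\omega\le C\omega/T$. Hence $G_t*\omega\le C_K\omega$ for $t\le KT$, and a walker from $x$ reaches depth below $\sqrt T$ by time $KT$ with probability at most $C_K\omega(x)$.

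Integrate (32) along this stopped walker, using $V(0)=0$ and $V\le4$, and take norms. With $\bar V=\|V\|_1$ and some positive $\delta=o(1)$,

$$\bar V(t)\le C_K\omega+\delta+\frac CT\int_0^tG_{t-r}*\bar V(r)\,dr .$$

Gronwall's inequality for $\sup_x\bar V_x/(\omega(x)+\delta)$ now gives (6).

## V. THE REACTIVE STEADY STATE

To reach times beyond $T$ we use a block construction, following the strategy of [17,8]. The supremum inside (6) is essential, since the state at the start of each step depends on the disorder.

The dynamics preserves order. When a bond rings, we may let each end $x$ independently take the larger of the two old spins with probability $P_x$, and the smaller otherwise. The true process therefore dominates the process in any rectangle whose outside is held at $-1$, when both use the same rings and choices.

*Spreading.* Suppose $\theta>-2$, so that $F(-1)=0<F'(-1)$ and $F>0$ on $(-1,m)$. By the theorem of Aronson and Weinberger [18], every solution of $\partial_tv=\frac12\nabla^2v+F(v)$ in the plane, with values in $[-1,1]$ and not identically $-1$, has $\liminf_{t\to\infty}v\ge m$ uniformly on compact sets.

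Divide the lattice into a grid of *cells* with sides between $\sqrt T$ and $2\sqrt T$. Fix $m_0$ with $-1<m_0<\min(m,0)$, and call a cell *seeded* if its mean spin is at least $m_0$.

Since $F(v)\ge-C(1+v)$, an initially seeded cell has $1+v(T)\ge c$ throughout. We compare with a smooth bump lying below this level, for which the rescaled lattice equation converges to the continuum equation on bounded time intervals. For each $m_1<m$ there is thus a $K$ such that, for any fixed $K'\ge K$ and small $\epsilon$,

$$v(t)\ge m_1\ \text{ on an initially seeded cell and the eight around it, for }KT\le t\le K'T. \tag{33}$$

Fix $m_1\in(m_0,m)$ and the corresponding $K$. Group the cells into *blocks* of $M\times M$ cells, and call a block seeded if all its cells are. For a block $b$, run the process in the surrounding $5\times5$ blocks with the outside at $-1$. Let $\pi_b(\xi)$ be the largest probability, over initial states with $b$ seeded, that the nine central blocks are not all seeded at time $MKT$.

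Apply (6), (33) and Chebyshev's inequality in $M$ successive steps, each of which keeps the seeded cells and adds one layer. There are $O(M^3)$ events, all at depth at least $M\sqrt T$, so

$$\mathbb E\,\pi_b\le CM^3\big(\mathrm e^{-M}+o(1)\big).$$

Given $\eta>0$, choose $M$ large and then $\epsilon$ small so that $\mathbb E\,\pi_b\le\eta^2$. Call $b$ *good* if $\pi_b\le\eta$. Each block is good with probability at least $1-\eta$, and the dependence between blocks has a fixed finite range.

*Percolation.* By the theorem of Liggett, Schonmann and Stacey [19], the good blocks dominate independent site percolation with a density that tends to 1 as $\eta\to0$. We use two standard properties of dense percolation [20].

- In the plane, the block at the origin starts an infinite self-avoiding path of good blocks, with probability tending to 1 as $\eta\to0$.
- On the periodic lattice, for small $\eta$, a positive fraction of the blocks form a connected good set, with probability tending to 1 as $L\to\infty$.

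In the second case, a tour around a spanning tree gives a path of length at least $cL^2/(M^2T)$ that visits no block more than five times.

Fix the disorder and either path. Call $(i,n)$ *closed* if the $i$th block of the path is seeded at time $nMKT$, but its restricted process, started at that time, fails to seed the nine blocks. Also call $(i,0)$ closed if the block is not initially seeded, which has probability $o(1)$ because $m_0<0$.

Given the past, these events are independent for well-separated blocks. Any $k$ specified points are therefore all closed with probability at most $(2\eta)^{ck}$, where $c$ is an absolute constant. Seeding propagates from level 0 along every path of steps $(i,n)\to(i\pm1,n+1)$ that avoids closed points.

We can now use the contour argument for oriented percolation [21]. There are at most $3^k$ contours of length $k$ with a given first step, and a blocking contour requires a fixed fraction of $k$ specified points to be closed.

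In the plane, the block at the origin is consequently unseeded at time $nMKT$ with probability at most $C\sum_{k\ge1}3^k(2\eta)^{ck}$. This tends to zero with $\eta$, uniformly in $n$.

On a finite path of length $N$, loss of all seeded blocks by step $n$ requires a contour joining the two ends. This has probability at most $Cn\sum_{k\ge N}3^k(2\eta)^{ck}\le Cn\mathrm e^{-N}$ for small $\eta$. Species A therefore survives for a time $\mathrm e^{c_1L^2}$ with probability tending to 1. Reversing the signs of $S$, $\xi$ and $\theta$ gives the same statements for B when $\theta<2$.

Conversely, from any state, at most $L^2$ consecutive reactions refilled by AA saturate the lattice. This happens within time $2L^2$ with probability at least $\mathrm e^{-CL^2}$. Repeated trials give the upper bound on the saturation time in (c).

*Steady-state averages.* Let $\theta>-2$ and take any $m_1<m$. For large $t$, restart (6) in the whole plane from a multiple of $MKT$ that precedes $t$ by an amount in the range required by (33). The cell at the origin is seeded at that moment with probability arbitrarily close to 1. Hence the mean of $(m_1-u_0)_+$ at time $t$ is arbitrarily small, uniformly for large $t$, once $\epsilon$ is small.

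The corresponding upper bound holds for $\theta<2$. When $|\theta|\ge2$, the missing bound is trivial because $|m|=1$. Thus, for every $\theta$,

$$\lim_{\epsilon\to0}\limsup_{t\to\infty}\mathbb E\langle(u_0-m)^2\rangle_t=0 .$$

By translation invariance this gives the first limit in (7), and it also holds with $U_0$ in place of $u_0$. The second limit then follows from (27), (18) and (9).

For the third, write $\mathbb E[\xi_0\langle S_0\rangle_t]=\mathbb E\sum_y\phi(y)\xi_y\langle S_y\rangle_t$ and integrate (4):

$$\langle S_y\rangle_t=\sum_zG_{\tau_1}(z-y)\langle S_z\rangle_{t-\tau_1}+\int_0^{\tau_1}dr\sum_{z,e}G_r(z-y)\,h_z\langle D_{z,z+e}\rangle_{t-r}.$$

The kernel $G_r$ is a bounded multiple of a profile of width $\sqrt{1+r}$, so the estimates leading to (30) apply without the factor $\sigma$. The initial term contributes $O(\tau_1^{-1/2})$, and the term in $\theta$ contributes $O(\epsilon^2\sqrt{\tau_1}/\lambda)$. Replacing $\xi_y\xi_z$ by $\delta_{yz}$ costs $\preceq\epsilon^2\sqrt{\tau_1/\lambda}$. All three are $o(\epsilon)$, which leaves

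$$\mathbb E[\xi_0\langle S_0\rangle_t]=4\epsilon\int_0^{\tau_1}G_r(0)\,\mathbb E\langle D_{0e}\rangle_{t-r}\,dr+o(\epsilon).$$

Since $\int_0^{\tau_1}G_r(0)\,dr\sim\lambda/(2\pi)$, the third limit follows from the second. This proves (b).

Finally, let $|\theta|<2$ and fix a small $\epsilon$. By (7), $\liminf_t\mathbb E\langle D_{0e}\rangle_t>0$. Fatou's lemma shows that, with positive probability in $\xi$, some bond has

$$\limsup_{t\to\infty}\frac1t\int_0^t\langle D_{xy}\rangle_r\,dr>0 .$$

This event is translation invariant, so it has probability 1. The process is Feller on a compact space, so a subsequential limit of the time-averaged laws is stationary. Choosing the subsequence to attain this upper limit gives a stationary state with a non-zero reaction rate, which completes the proof of (c). ∎

## VI. TWO-SITE DISORDER

Let each site independently have $P_x=p$ or $1-p$ with equal probability, as on the random surface of [4]. Then $\xi_x=\pm1$, $\epsilon=2p-1$ and $\theta=0$. Write $y_p$ for the long-time mean spin on the $p$-sites and $\rho$ for the fraction of AB bonds, which is also the reaction rate per bond. As $p\downarrow\frac12$, equation (7) gives

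$$y_p\sim2(2p-1),\qquad\rho\sim\frac{\pi}{2\ln[1/(2p-1)]}. \tag{34}$$

The polarisation of a site is thus twice its own adsorption bias.

In the same limit, the factorised equations of [4] reduce to $6z^2-7z+1=0$ for the nearest-neighbour correlation $z$, with stable root $z=\frac16$. They predict $y_p\simeq\frac56(2p-1)$ and $\rho\to\frac5{12}$. Mean-field theory [3] predicts $y_p=2p-1$ and $\rho=\frac12$. Neither gives the correct slope of $y_p$ or the vanishing of $\rho$. Both omit the correlations between the lattice scale and $1/\epsilon$, which produce the logarithms in the exact calculation.

For unequal fluxes, take $P_x=\frac12+\delta\pm\varepsilon$, so that $\theta=\delta/(2\varepsilon^2)$. As $\varepsilon\to0$ at fixed $\theta$, both species keep a non-zero limiting coverage precisely when

$$|\delta|<4\varepsilon^2, \tag{35}$$

and the coverage of A then tends to $\frac12+\delta/(8\varepsilon^2)$. The mean-field boundary of [3] is $|\delta|\simeq2\varepsilon^2$.

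## VII. CONCLUSIONS AND DISCUSSION

For weak random disorder, the rate equations of the monomer-monomer model close on the reaction-diffusion equation (5). Its cubic term arises when a backward walker revisits a site and meets the same bias twice. That term makes both saturated states unstable for $|\theta|<2$. This proves the existence of the reactive steady state in the weak-disorder regime, with the $\mathrm e^{cL^2}$ growth of the saturation time that was used to define it in [4]. The amplitudes in (7) depend on the disorder only through its mean and variance.

A logarithmically large self-interaction of a random potential is familiar from the two-dimensional parabolic Anderson model [22]. Here it is weighted by the survival probabilities of two and three walkers, giving the constant (17). The step that controls the remaining terms is the estimate (26), obtained by treating the whole hierarchy at once.

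The results have three limitations. They require small $\epsilon$, and the errors are bounded only in terms of $\ln(1/\epsilon)$, so (34) need not be accurate at moderate disorder. For $|\theta|>2$ we have shown that the minority coverage vanishes as $\epsilon\to0$, but not that the minority dies out at fixed $\epsilon$. We have also not shown that the reactive stationary state is unique.

## References

[1] R. M. Ziff, E. Gulari and Y. Barshad, Phys. Rev. Lett. **56**, 2553 (1986).

[2] P. L. Krapivsky, Phys. Rev. A **45**, 1067 (1992).

[3] L. Frachebourg, P. L. Krapivsky and S. Redner, Phys. Rev. Lett. **75**, 2891 (1995).

[4] D. A. Head and G. J. Rodgers, arXiv:cond-mat/9602088 (1996).

[5] S. Pigolotti and M. Cencini, J. Theor. Biol. **265**, 609 (2010).

[6] C. Borile, A. Maritan and M. A. Muñoz, arXiv:1304.0965 (2013).

[7] M. Mobilia and I. T. Georgiev, Phys. Rev. E **71**, 046102 (2005).

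[8] J. T. Cox, R. Durrett and E. A. Perkins, Astérisque **349** (2013).

[9] J. T. Cox, M. Merle and E. A. Perkins, Electron. J. Probab. **15**, 1190 (2010).

[10] J. T. Cox and E. A. Perkins, arXiv:2310.00812 (2023).

[11] A. Klimek and T. C. Rosati, arXiv:2004.05931 (2020).

[12] E. A. Carlen, S. Kusuoka and D. W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. **23**, 245 (1987).

[13] A. Dvoretzky and P. Erdős, Proc. Second Berkeley Symp. Math. Statist. Probab., 353 (1951).

[14] J. T. Cox and D. Griffeath, Ann. Probab. **14**, 347 (1986).

[15] D. R. McDonald, Theory Probab. Appl. **24**, 613 (1979).

[16] M. Jara and O. Menezes, arXiv:1810.09526 (2018).

[17] R. Durrett and C. Neuhauser, Ann. Probab. **22**, 289 (1994).

[18] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[19] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[20] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

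[21] R. Durrett, Ann. Probab. **12**, 999 (1984).

[22] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015).
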